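\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float,framed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hdisc}{hdisc}

\title{Online Matrix Factorization by Reweighting Columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the online matrix factorization theorem of Nikolov,
Tang, and Ullman. The theorem says that a matrix with $N$ columns, revealed one
row at a time, can be factored online with value within logarithmic factors of
its $\gamma_2$ norm. The original proof solves an averaged problem by a
continuous primal-dual method, and then passes through three reductions. We
replace these four stages by one explicit update rule, which keeps a
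multiplicative weight for each column and is analyzed by a potential argument.
The shorter proof also gives a stronger theorem: the factor $\log^3 N$ in the
competitive ratio becomes $\sqrt{\log N}$, and a lower bound of Nikolov and Tang
shows that this exponent is optimal. The applications to online private query
release and online discrepancy minimization improve accordingly.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider an analyst who sends statistical queries about a sensitive dataset one
at a time, and wants each answer right away. Had the queries been announced
together, a private algorithm could have factored their matrix and used the
factorization to add as little noise as possible. Nikolov, Tang, and
Ullman~\cite{NTU} discovered that little is lost without this advance notice,
because a nearly optimal factorization can be built while the rows arrive. In
this paper we give a simpler proof of their theorem. We first describe its two
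applications, with the bounds that the new proof yields, and then the theorem
itself.

\subsection{Private Query Release}

A dataset is a tuple $x\in U^n$, where the universe $U$ has $N$ elements. A
counting query $q:U\to\{0,1\}$ has the answer $q(x)=\frac1n\sum_i q(x_i)$. We
identify $q$ with a row vector of length $N$, so that $m$ queries form an
$m\times N$ matrix $Q$. An algorithm $M$ is \emph{$(\eps,\delta)$-differentially
private}~\cite{DMNS} if $\Pr[M(x)\in E]\le e^\eps\Pr[M(x')\in E]+\delta$ for all
events $E$ and all $x,x'$ that differ in one entry. An interactive algorithm is
private \emph{for non-adaptive analysts} if its sequence of answers has this
property for each fixed sequence of queries.

In the offline setting, the error of the best factorization mechanism~\cite{ENU}
is governed by
\[
\gamma_2(Q)=\min\{\|L\|_{2\to\infty}\|R\|_{1\to2}: LR=Q\},
\]
where $\|L\|_{2\to\infty}$ is the length of the longest row of $L$, and
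$\|R\|_{1\to2}$ is the length of the longest column of $R$. Online, we get the
following bound.

\begin{theorem}\label{thm:priv}
Let $\eps,c>0$, $0<\beta<1$, and $0<\delta\le e^{-\eps}$. Counting queries
$q_1,\dots,q_m$ from a non-adaptive analyst can be answered online, with
$(\eps,\delta)$-differential privacy and in time polynomial in $m,N,n$, so that
with probability at least $1-\beta$ all answers have error
\[
O\left(\frac{\gamma_2(Q)\log(\gamma_2(Q))^{\frac12+c}\sqrt{\log N}\,
\sqrt{\log(m+1/\beta)\ln(1/\delta)}}{\eps n}\right).
\]
\end{theorem}

The bound in~\cite{NTU} has $\log^3N$ in place of $\sqrt{\log N}$. Adaptive
analysts were later handled by Nikolov and Tang~\cite{NT}, whose mechanism calls
the factorization algorithm of~\cite{NTU} as a black box.

\subsection{Online Discrepancy Minimization}

Here the columns $a_1,\dots,a_N\in\R^m$ of a matrix $A$ are fixed in advance and
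shown one by one. Each must get a sign on arrival, and the signed prefix sums
should stay small. A natural benchmark is the hereditary discrepancy
$\hdisc(A)$, the largest value of $\min_{x\in\{\pm1\}^S}\|\sum_{s\in S}
x_sa_s\|_\infty$ over sets $S$ of columns. Matou\v{s}ek, Nikolov, and
Talwar~\cite{MNT} proved that $\gamma_2(A)=O(\log m)\hdisc(A)$, which gives the
second bound below from the first.

\begin{theorem}\label{thm:disc}
A randomized online algorithm chooses signs $x_1,\dots,x_N$ so that, for every
fixed $m\times N$ matrix $A$, with probability at least $1-\frac1N$,
\[
\max_{t\le N}\Big\|\sum_{s\le t}x_sa_s\Big\|_\infty
=O\left(\gamma_2(A)\sqrt{\log m\,\log(mN)}\right)
=O\left(\hdisc(A)\log(m)^{3/2}\sqrt{\log(mN)}\right).
\]
\end{theorem}

Both bounds are smaller than those in~\cite{NTU} by a factor of $\log(m)^{5/2}$.

\subsection{Online Factorization}

We use the two models of~\cite{NTU}. In the \emph{row arrival} model, the
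algorithm keeps a matrix $R_t$ to which it may only append rows, subject to
$\|R_t\|_{1\to2}\le1$. After seeing row $q_t$ of $Q$, it extends $R_{t-1}$ to
$R_t$ and commits to a row vector $\ell_t$ with $\ell_tR_t=q_t$. Its
\emph{value} is $\max_t\|\ell_t\|_2$. In the \emph{column arrival} model, the
algorithm sees column $a_t$ of $A$, appends columns to a matrix $L_{t-1}$ to get
$L_t$, and commits to a vector $r_t$ with $L_tr_t=a_t$ and $\|r_t\|_2\le1$. Its
value is $\max_t\|L_t\|_{2\to\infty}$. In neither model is the number of
arrivals known beforehand.

\subsubsection{Main Result and Applications}

\begin{theorem}\label{thm:main}
Fix $c>0$. In the row arrival model, a deterministic algorithm factors every
real $m\times N$ matrix $Q$ with value
\[
O\left(\gamma_2(Q)\,\log\big(\gamma_2(Q)/\|q_1\|_\infty\big)^{\frac12+c}
\sqrt{\log N}\right).
\]
In the column arrival model, a deterministic algorithm factors every real
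$m\times N$ matrix $A$ with value
\[
O\left(\gamma_2(A)\sqrt{\log m}\right).
\]
\end{theorem}

This implies the main theorem of~\cite{NTU}, which has $\log^3N$ and $\log^3m$
in place of the square roots. The exponent of $\log N$ cannot be lowered
further: Nikolov and Tang~\cite{NT} showed that the threshold queries of a
binary search force competitive ratio $\Omega(\sqrt{\log N}/\log\log N)$.
Theorems~\ref{thm:priv} and~\ref{thm:disc} are derived essentially as
in~\cite{NTU}, by adding Gaussian noise to the answers to the rows of $R_t$, and
by balancing the vectors $r_t$. That paper also has separate results on small
datasets, shatter functions, and lower bounds, which we do not revisit.

\subsubsection{Techniques}

By doubling, we may assume that we know a bound $\gamma\ge\gamma_2(Q)$. The task
is then to increase $R^TR$ in the semidefinite order so that
$q(R^TR)^{-1}q^T=O(\gamma^2)$ for each arriving row $q$, while every diagonal
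entry of $R^TR$ stays small.

The proof in~\cite{NTU} first controls only the trace of $R^TR$. It continuously
grows a matrix $W=\sum_ty_tq_t^Tq_t$, and lets $R^TR$ be an affine function of
$W^{1/2}$, which grows as well because the square root is operator monotone. To
get from the trace to the largest diagonal entry, it adds a data structure for
inserting columns, a second one for deleting columns, and a hierarchy of
$\log N$ instances that hand overloaded columns to one another. Each of these
three layers costs a factor $\log N$.

We keep the idea of a monotone square root, but we never move a column. Instead,
column $j$ has a price $D_{jj}$ that grows exponentially with its squared
length, and we replace $W^{1/2}$ by the minimizer $G$ of
\[
\tr(DX)+\tr(WX^{-1})\qquad\text{over } X\succ0.
\]
Raising a price makes $G$ smaller, so $R^TR$ cannot simply equal $G$. However,
all we need is $R^TR\succeq G$. We therefore add to $R^TR$ the increases of $G$
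caused by $W$, and ignore the decreases caused by $D$. To bound the number of
updates, we compare $G$ with a fixed matrix $K$ that comes from an offline
factorization. An update of price $g$ raises the minimum above by at least $2g$,
but raises the objective at $K$ by little more than $g$. The minimum can never
overtake the value at $K$, so there are only $O(N)$ updates. Hence all prices are
$O(N)$, and all squared column lengths are $O(\log N)$.

The ingredients have a history. The matrix $G$ is the geometric mean of $D^{-1}$
and $W$, introduced by Pusz and Woronowicz~\cite{PW}, and the properties we use
are classical (see~\cite[Chapter 4]{Bhatia}). The same formula expresses optimal
offline factorizations through Lagrange multipliers in the work of Denisov et
al.~\cite{DMRST}. For $D=I$, the minimization is familiar from the analysis of
AdaGrad~\cite{DHS,GKS}. Exponential prices are a standard tool for online linear
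programs with both packing and covering constraints~\cite{ABFP}. Our
contribution is the way these are combined in Section~\ref{sec:alg}, where
everything needed about them is proved.

\section{Preliminaries}

\subsection{Notational Conventions}

For symmetric matrices, $X\preceq Y$ means that $Y-X$ is positive semidefinite,
and $X\succ0$ means that $X$ is positive definite. Inside asymptotic bounds,
$\log z$ stands for $\log_2(2z)$, and constants may depend on $c$. Zero rows or
columns at the start of the input can be answered with empty vectors, so we
assume that the first arrival is nonzero. Running times count exact operations
on real numbers, with the square root of an $N\times N$ matrix costing
$\mathrm{poly}(N)$.

If $0\prec X\preceq Y$, then $Y^{-1}\preceq X^{-1}$ and
$X^{1/2}\preceq Y^{1/2}$. To recall why the latter holds, let $v$ be an
eigenvector of $Y^{1/2}-X^{1/2}$ with eigenvalue $\lambda$. Then
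$0\le v^T(Y-X)v=\lambda\,v^T(Y^{1/2}+X^{1/2})v$, so $\lambda\ge0$.

\subsection{Matrix Factorization Norms}

We use only immediate consequences of the definition of $\gamma_2$. It is
unchanged by transposition, it does not increase when we pass to a submatrix,
and it is at least the absolute value of every entry. The factorization $Q=QI$
shows that $\gamma_2(Q)\le\sqrt N$ when $Q$ is Boolean with $N$ columns.

\section{Online Matrix Factorization and Applications}\label{sec:apps}

The reductions in this section follow~\cite{NTU}. We include their proofs to
keep the paper self-contained.

\subsection{The Online Matrix Factorization Model}

Let $Q_t$ consist of the first $t$ rows of $Q$. In the
\emph{$(\gamma,C)$-bounded} problem, a row arrival algorithm is given $\gamma>0$
at the start. At step $t$ it must either output $R_t$ and $\ell_t$ as usual,
with $\|\ell_t\|_2\le C\gamma$, or halt. It may halt only if
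$\gamma_2(Q_t)>\gamma$.

\begin{lemma}\label{lem:doubling}
Suppose that the $(\gamma,C)$-bounded problem with $N$ columns can be solved for
every $\gamma>0$. Then any $Q$ with $N$ columns can be factored in the row
arrival model with value
$O\big(C\gamma_2(Q)\log(\gamma_2(Q)/\|q_1\|_\infty)^{\frac12+c}\big)$, and $Q^T$
can be factored in the column arrival model with value at most $3C\gamma_2(Q)$.
\end{lemma}

\begin{proof}
In phase $i=1,2,\dots$, run a fresh copy of the bounded algorithm with
$\gamma^{(i)}=2^{i-1}\|q_1\|_\infty$. When it halts, begin the next phase with
the row that it did not answer. Each copy sees a submatrix of $Q$, so it halts
only if $\gamma^{(i)}<\gamma_2(Q)$. Since also $\gamma^{(1)}\le\gamma_2(Q)$, the
last phase $p$ satisfies
\begin{equation}\label{eq:phases}
\gamma^{(p)}\le2\gamma_2(Q),\qquad p\le2+\log_2\big(\gamma_2(Q)/\|q_1\|_\infty\big).
\end{equation}
Given weights $w_i>0$, multiply the matrix of copy $i$ by $w_i$, and stack these
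matrices to form $R_t$. Divide the vector output by the current copy $i$ by
$w_i$, and pad it with zeros to form $\ell_t$. Then $\ell_tR_t=q_t$,
$\|\ell_t\|_2\le C\gamma^{(i)}/w_i$, and
$\|R_t\|_{1\to2}^2\le\sum_{k\le p}w_k^2$.

For row arrivals, take $w_i^2=i^{-1-2c}/\sum_{k\ge1}k^{-1-2c}$. Then
$\|R_t\|_{1\to2}\le1$ and the value is $O(C\gamma^{(p)}p^{\frac12+c})$, so
\eqref{eq:phases} gives the claim. For column arrivals, take
$w_i=C\gamma^{(i)}$ and transpose the output. Then $\|\ell_t\|_2\le1$, and
$\|R_t\|_{1\to2}\le\sqrt{4/3}\,C\gamma^{(p)}\le3C\gamma_2(Q)$.
\end{proof}

Lemma~\ref{lem:bounded} below solves the bounded problem with
$C=4\sqrt{\log_2(10N)}$. Applying Lemma~\ref{lem:doubling} to $Q$, and to the
matrix $A^T$ with $m$ columns, then proves Theorem~\ref{thm:main}. We derive the
two applications first.

\subsection{Application: Online Private Query Release}

We use the following form of the Gaussian mechanism.

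\begin{lemma}[{\cite[Propositions 1.3 and 1.6]{BS}}]\label{lem:gauss}
Let $F:U^n\to\R^d$ satisfy $\|F(x)-F(x')\|_2\le S$ whenever $x,x'$ differ in one
entry, and let $\kappa=S^2/(2\sigma^2)$. Then $F(x)+\mathcal N(0,\sigma^2I)$ is
$(\kappa+2\sqrt{\kappa\ln(1/\delta)},\,\delta)$-differentially private for every
$\delta\in(0,1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:priv}]
Let $h\in\R^N$ be the empirical distribution of $x$, so that $q(x)=qh$. Factor
$Q$ by Theorem~\ref{thm:main}, and call the value $\Gamma$. For each row
appended to $R_t$, append an independent $\mathcal N(0,\sigma^2)$ entry to a
noise vector $z_t$, where $\sigma=4\sqrt{\ln(1/\delta)}/(\eps n)$. Answer $q_t$
by $\ell_t(R_th+z_t)=q_t(x)+\ell_tz_t$.

For a fixed query sequence, $R_m$ and all $\ell_t$ are fixed, and the answers
are functions of $R_mh+z_m$. Since $\|R_m\|_{1\to2}\le1$, Lemma~\ref{lem:gauss}
applies with $S=2/n$ and $\kappa=\eps^2/(8\ln(1/\delta))\le\eps/8$. The first
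privacy parameter is thus at most $\eps/8+\eps/\sqrt2<\eps$. Each error
$\ell_tz_t$ is a centered Gaussian of variance at most $\sigma^2\Gamma^2$. With
probability at least $1-\beta$, all $m$ errors are therefore at most
$\sigma\Gamma\sqrt{2\ln(2m/\beta)}$ in absolute value. This is the stated bound,
because $\|q_1\|_\infty=1$ and $2m/\beta\le(m+1/\beta)^2$. Finally,
\eqref{eq:phases} allows only $O(\log N)$ phases, and each takes polynomial time
by Lemma~\ref{lem:bounded}.
\end{proof}

\subsection{Application: Online Discrepancy Minimization}

The subgaussian norm of a real random variable is
$\|y\|_{\psi_2}=\inf\{s>0:\mathbb E\,e^{y^2/s^2}\le2\}$. It obeys the triangle
inequality, and $\|y\|_{\psi_2}\le s$ implies $\Pr[|y|>us]\le2e^{-u^2}$. We need
a theorem of Kulkarni, Reis, and Rothvoss.

\begin{lemma}[{\cite[Theorem 1]{KRR}}]\label{lem:krr}
For each $d$, some online algorithm assigns random signs $x_s$ to any fixed
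sequence $v_1,v_2,\dots$ in the Euclidean unit ball of $\R^d$ so that
$\|\langle\theta,\sum_{s\le t}x_sv_s\rangle\|_{\psi_2}\le10\|\theta\|_2$ for all
$t$ and all $\theta\in\R^d$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Run the phases of Lemma~\ref{lem:doubling} on $A^T$, with
$C=4\sqrt{\log_2(10m)}$. Let $R^{(i)}$ be the final matrix of copy $i$. By
Lemma~\ref{lem:bounded} it has at most $d=m(4m+1)$ rows. After padding with
zeros, copy $i$ thus outputs, for each $a_s$ that it answers, a vector
$\ell_s\in\R^d$ with $\ell_sR^{(i)}=a_s^T$. These vectors and matrices depend on
$A$ alone. Choose the signs in phase $i$ by applying a fresh copy of
Lemma~\ref{lem:krr} to the vectors $\ell_s/(C\gamma^{(i)})$.

The columns of $R^{(i)}$ have length at most $1$, so the contribution of phase
$i$ to any coordinate of $\sum_{s\le t}x_sa_s$ has subgaussian norm at most
$10C\gamma^{(i)}$. By \eqref{eq:phases}, these norms sum to at most
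$40C\gamma_2(A)$. Now take $u=\sqrt{\ln(2mN^2)}$ in the tail bound, and a union
bound over the $m$ coordinates and $N$ prefixes.
\end{proof}

Aden-Ali~\cite[Theorem 1]{AA} gave a linear time online algorithm whose prefix
sums are sums of three coupled standard Gaussian vectors. Since
$3\sqrt{8/3}<10$, it also satisfies Lemma~\ref{lem:krr}, and with it the
algorithm of Theorem~\ref{thm:disc} runs in polynomial time.

\section{A General Online Factorization Algorithm}\label{sec:alg}

It remains to prove the following lemma.

\begin{lemma}\label{lem:bounded}
For every $\gamma>0$, a deterministic algorithm solves the
$(\gamma,\,4\sqrt{\log_2(10N)})$-bounded problem with $N$ columns. It takes
$\mathrm{poly}(N)$ time per arrival, and its matrix has at most $N(4N+1)$ rows.
\end{lemma}

\subsection{A Weighted Square Root}

For positive definite $N\times N$ matrices $W$, $D$, and $X$, define
\[
G(W,D)=D^{-1/2}\big(D^{1/2}WD^{1/2}\big)^{1/2}D^{-1/2},\qquad
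f_{W,D}(X)=\tr(DX)+\tr(WX^{-1}).
\]
Direct substitution shows that $G=G(W,D)$ satisfies $GDG=W$, and that
$G(XDX,D)=X$.

\begin{lemma}\label{lem:mean}
\textup{(a)} In the semidefinite order, $G(W,D)$ is nondecreasing in $W$ and
nonincreasing in $D$.

\textup{(b)} The function $f_{W,D}$ is minimized at $G=G(W,D)$, and its minimum
is $\Phi(W,D):=2\tr(DG)$.
\end{lemma}

\begin{proof}
(a) Monotonicity in $W$ follows from monotonicity of the square root. If
$D\preceq D'$ and $H=G(W,D')$, then $HDH\preceq HD'H=W$, and so
$H=G(HDH,D)\preceq G(W,D)$.

(b) Expanding the product and using $GDG=W$, we get
\[
f_{W,D}(X)-2\tr(DG)=\tr\big(X^{-1}(X-G)D(X-G)\big)\ge0,
\]
with equality at $X=G$.
\end{proof}

\subsection{The Algorithm and its Analysis}

The algorithm is shown in Figure~\ref{fig:alg}. An \emph{update} is one
execution of lines 2--4. By Lemma~\ref{lem:mean}(a), every update has
$\Delta\succeq0$. So $\Delta^{1/2}$ exists, and $W\succeq I$ and $D\succeq I$
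throughout.

\begin{figure}[H]
\begin{framed}
\noindent Start with $W=D=R=I$. When a row $q$ arrives:

\medskip
\noindent\textbf{While} $\rho:=q\,G(W,D)^{-1}q^T$ exceeds $16\gamma^2$:
\begin{enumerate}\setlength{\itemsep}{1pt}
\item If $4N$ updates have been made since the start, \textbf{halt}.
\item Let $W'=W+\frac2\rho\,q^Tq$ and $\Delta=G(W',D)-G(W,D)$.
\item Let $D'$ be diagonal, with $D'_{jj}=(1+\Delta_{jj})D_{jj}$.
\item Append the rows of $\Delta^{1/2}$ to $R$, and replace $(W,D)$ by $(W',D')$.
\end{enumerate}
\textbf{Output} $R$ and $\ell=q(R^TR)^{-1}R^T$.
\end{framed}
\vspace{-4mm}
\caption{The bounded factorization algorithm, before rescaling}\label{fig:alg}
\end{figure}

The step size $2/\rho$ is chosen so that all updates have about the same price.

\begin{lemma}\label{lem:price}
In every update, $g:=\tr(D\Delta)$ lies in $[\frac12,1]$.
\end{lemma}

\begin{proof}
Write $G=G(W,D)$ and $G'=G(W',D)$. By Lemma~\ref{lem:mean}(b),
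$2g=f_{W',D}(G')-f_{W,D}(G)$ is a difference of two minima. Moreover,
$f_{W',D}(X)-f_{W,D}(X)=\frac2\rho\,qX^{-1}q^T$. Evaluating each function at the
minimizer of the other gives
\[
\tfrac2\rho\,q(G')^{-1}q^T\;\le\;2g\;\le\;\tfrac2\rho\,qG^{-1}q^T=2.
\]
Thus $g\le1$. The positive semidefinite matrix $D^{1/2}\Delta D^{1/2}$ has trace
$g$, so it is at most $I$. Since $D^{-1}\preceq I\preceq W$, we get
$\Delta\preceq D^{-1}=G(D^{-1},D)\preceq G$. Hence $G'\preceq2G$, and the left
side of the display is at least $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
\emph{The output vectors are short.} We always have $R^TR\succeq G(W,D)$.
Indeed, both sides start at $I$, and after an update the left side is
\[
R^TR+\Delta\;\succeq\;G(W,D)+\Delta\;=\;G(W',D)\;\succeq\;G(W',D')
\]
by Lemma~\ref{lem:mean}(a). So, when the loop exits, $\ell R=q$ and
$\|\ell\|_2^2=q(R^TR)^{-1}q^T\le\rho\le16\gamma^2$.

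\medskip
\emph{The columns of $R$ are short.} An update adds $g\le1$ to $\tr(D)$, and
there are at most $4N$ updates, so $D_{jj}\le5N$ at all times. Also
$0\le\Delta_{jj}\le g\le1$, and $s\le\log_2(1+s)$ for $s\in[0,1]$. Summing over
the updates made so far,
\[
(R^TR)_{jj}=1+\sum\Delta_{jj}\le1+\log_2\prod(1+\Delta_{jj})
=1+\log_2D_{jj}\le\log_2(10N).
\]

\medskip
\emph{Halting is justified.} Suppose that $\gamma_2(Q_t)\le\gamma$. Write
$Q_t=BV$ with $\|B\|_{2\to\infty}\le\gamma$ and $\|V\|_{1\to2}\le1$, and put
$K=\frac12(I+V^TV)$. Then $K_{jj}\le1$ and $K^{-1}\preceq2I$. The nonzero
eigenvalues of $VK^{-1}V^T$ have the form $2s^2/(1+s^2)\le2$ for singular values
$s$ of $V$, so $qK^{-1}q^T\le2\gamma^2$ for every row $q$ of $Q_t$. Consider the
potential
\[
\Psi=\tr(DK)+\tr(WK^{-1})-\Phi(W,D).
\]
It is nonnegative by Lemma~\ref{lem:mean}(b), and initially it is at most
$N+2N-2N=N$. In any update during the first $t$ arrivals,
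\begin{itemize}\setlength{\itemsep}{1pt}
\item $\tr(DK)$ grows by $\sum_jD_{jj}\Delta_{jj}K_{jj}\le g$;
\item $\tr(WK^{-1})$ grows by $\frac2\rho\,qK^{-1}q^T\le4\gamma^2/\rho<\frac14$;
\item $\Phi$ grows by at least $2g$, because $f_{W',D'}\ge f_{W',D}$ pointwise,
and so $\Phi(W',D')\ge\Phi(W',D)=\Phi(W,D)+2g$.
\end{itemize}
By Lemma~\ref{lem:price}, each update lowers $\Psi$ by more than
$g-\frac14\ge\frac14$. Hence fewer than $4N$ updates take place, and the
algorithm does not halt during the first $t$ arrivals.

\medskip
To finish, output $R/\sqrt{\log_2(10N)}$ and $\sqrt{\log_2(10N)}\,\ell$ in place
of $R$ and $\ell$. The bounds on size and time hold because there are at most
$4N$ updates, each of which appends $N$ rows and uses $O(1)$ operations on
$N\times N$ matrices.
\end{proof}

\begin{thebibliography}{DMRST22}
\addcontentsline{toc}{section}{References}

\bibitem[AA26]{AA}
I.~Aden-Ali. Optimal online discrepancy minimization in linear time.
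arXiv:2607.04388, 2026.

\bibitem[ABFP13]{ABFP}
Y.~Azar, U.~Bhaskar, L.~Fleischer, and D.~Panigrahi. Online mixed packing and
covering. In \emph{SODA}, 2013.

\bibitem[Bha07]{Bhatia}
R.~Bhatia. \emph{Positive Definite Matrices}. Princeton University Press, 2007.

\bibitem[BS16]{BS}
M.~Bun and T.~Steinke. Concentrated differential privacy: simplifications,
extensions, and lower bounds. In \emph{TCC}, 2016.

\bibitem[DHS11]{DHS}
J.~Duchi, E.~Hazan, and Y.~Singer. Adaptive subgradient methods for online
learning and stochastic optimization. \emph{JMLR}, 12, 2011.

\bibitem[DMNS06]{DMNS}
C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to sensitivity
in private data analysis. In \emph{TCC}, 2006.

\bibitem[DMRST22]{DMRST}
S.~Denisov, H.~B. McMahan, K.~Rush, A.~Smith, and A.~Guha Thakurta. Improved
differential privacy for SGD via optimal private linear operators on adaptive
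streams. In \emph{NeurIPS}, 2022.

\bibitem[ENU20]{ENU}
A.~Edmonds, A.~Nikolov, and J.~Ullman. The power of factorization mechanisms in
local and central differential privacy. In \emph{STOC}, 2020.

\bibitem[GKS17]{GKS}
V.~Gupta, T.~Koren, and Y.~Singer. A unified approach to adaptive regularization
in online and stochastic optimization. arXiv:1706.06569, 2017.

\bibitem[KRR24]{KRR}
J.~Kulkarni, V.~Reis, and T.~Rothvoss. Optimal online discrepancy minimization.
In \emph{STOC}, 2024. arXiv:2308.01406.

\bibitem[MNT20]{MNT}
J.~Matou\v{s}ek, A.~Nikolov, and K.~Talwar. Factorization norms and hereditary
discrepancy. \emph{International Mathematics Research Notices}, 2020.

\bibitem[NT26]{NT}
A.~Nikolov and H.~Tang. Private online release of adaptive linear queries.
arXiv:2611.05602, 2026.

\bibitem[NTU26]{NTU}
A.~Nikolov, H.~Tang, and J.~Ullman. Online matrix factorization, online private
query release, and online discrepancy minimization. In \emph{STOC}, 2026.
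arXiv:2605.08358.

\bibitem[PW75]{PW}
W.~Pusz and S.~L. Woronowicz. Functional calculus for sesquilinear forms and the
purification map. \emph{Reports on Mathematical Physics}, 8, 1975.

\end{thebibliography}
\end{document}
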